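\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\ee}{\mathrm{e}}

\title{Optimal Multi-Dimensional Mechanisms Need the Entire Prior,\\ and Near-Optimal Ones are Locally-Implementable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how much must be learned about the prior in order to run a revenue-optimal auction on one valuation profile. Weinberg and Zhou showed that $\Omega(n)$ bits of communication are needed when there are two bidders with supports of size $n$, one single-dimensional and one from the two-day FedEx problem. Sending a whole distribution takes $O(n\log n)$ bits.

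Our main result is that sending the whole distribution is optimal: the complexity is $\Theta(n\log n)$ for deterministic, randomized and quantum protocols. With $k\le n^2$ bidders the randomized complexity is $\Theta(kn\log n)$, and with $L$-bit numbers, $L\ge4\log(kn)$, it is $\Theta(knL)$. One FedEx bidder is enough for this. Her presence forces almost all the other bidders' priors to be revealed, although those bidders are single-dimensional.

We also answer Weinberg and Zhou's question about approximation. For additive bidders under any downward-closed constraint, some exactly Bayesian Incentive Compatible auction earns a $(1-\varepsilon)$ fraction of the optimal revenue and can be run with communication that does not depend on the support size. The cost is polynomial in $1/\varepsilon$, and a polynomial dependence is necessary.
\end{abstract}

\section{Introduction}

A seller faces $k$ bidders whose valuations are drawn independently from $D_1,\dots,D_k$. She wants the Bayesian Incentive Compatible (BIC) auction with the largest expected revenue. For single-dimensional bidders, Myerson~\cite{Mye81} shows that she should compare one ironed virtual value per bidder. So to find the winner on a given profile she needs just one number from each $D_i$. Weinberg and Zhou~\cite{WZ22} call such an auction \emph{locally-implementable}, and they prove that optimal multi-dimensional auctions are not.

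\medskip\noindent\textbf{Measuring Locality.} We use their communication problem, stated here for any number of bidders and any precision.

\begin{definition}[Select-Outcome Problem~\cite{WZ22}]
There are $k$ players who communicate on a shared blackboard. Player $i$ holds $D_i$ and a valuation in its support. Each support has size at most $n$, all values are integers in $[0,H]$, and all probabilities are multiples of $1/b$ for some integer $b\le G$. The players must name an outcome that has positive probability, on the given profile, under some revenue-optimal auction for $\times_iD_i$.
\end{definition}

The main theorem of~\cite{WZ22} takes $k=2$, $H=n^3$ and $G=n^8$. It gives a lower bound of $\Omega(n)$ when Bidder 1 is a two-day FedEx bidder~\cite{FGKK16} and Bidder 2 is single-dimensional. In this setting the players can always write down their entire inputs, using $O(kn\log(HG))$ bits. We show that they cannot do better.

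\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $n,q\ge C$ and $2\le k\le q^{n/C}$ be integers, and let $H\ge Cnq$ and $G\ge Ck^2n^3q$. Let Bidder 1 be a two-day FedEx bidder and all other bidders be single-dimensional. Then every randomized protocol that solves Select-Outcome Problem with probability at least $2/3$ uses $\Omega(kn\log q)$ bits.

Moreover, there is one input distribution under which, in every such protocol, all but at most two players each write $\Omega(n\log q)$ bits in expectation. For $k=2$, the bound $\Omega(n\log q)$ also holds for quantum protocols with shared entanglement.
\end{theorem}

\begin{corollary}\label{cor:tight}
For these bidders and all sufficiently large $n$, the deterministic and the randomized complexity of Select-Outcome Problem are both
\begin{enumerate}
\item[(a)] $\Theta(kn\log n)$, if $H=n^3$, $G=n^8$ and $2\le k\le n^2$;
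\item[(b)] $\Theta(knL)$, if $k\ge2$, $H=G=2^L$ and $L\ge4\log(kn)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $q=\lfloor n/C\rfloor$ in (a) and $q=\lfloor2^{L/5}\rfloor$ in (b).
\end{proof}

Part (a) with $k=2$ is exactly the problem of~\cite{WZ22}. As in their construction, the difficulty comes only from competition: for each of our distributions, the optimal single-bidder auction is a posted price. When $k\ge3$, the FedEx bidder's distribution is even fixed and public. Without her, each of the other players would write one virtual value. With her, almost every one of them must write a constant fraction of the length of its input.

\subsection{Extension: Approximately-Optimal Auctions}

Weinberg and Zhou ask whether approximately-optimal auctions can be locally-implementable in general. We say that a protocol \emph{implements a $(1-\varepsilon)$-optimal auction} if, for every prior, its randomized map from valuations to outcomes is the allocation rule of a BIC, individually rational auction with revenue at least $(1-\varepsilon)\OPT$. Our lower bound tolerates an inverse-polynomial loss.

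\begin{theorem}\label{thm:robust}
The bounds of Theorem~\ref{thm:main} also hold for protocols that implement a $(1-\varepsilon)$-optimal auction with $\varepsilon\le1/(Ck^2n^4q^2)$. For $k=2$ it suffices that $\varepsilon\le1/(Cn^3q^2)$. In particular, two bidders with supports of size $\Theta(\varepsilon^{-1/3})$ require $\Omega(\varepsilon^{-1/3})$ bits.
\end{theorem}

For any fixed $\varepsilon$, however, the answer to their question is yes. We prove this for bidders who are additive over $d$ goods, with an arbitrary downward-closed constraint on the joint allocation, as in~\cite{CDW12}. One bidder's values for different goods may be correlated. This model contains FedEx bidders and unit-demand bidders. It also contains arbitrary valuations over bundles, with one good for each bundle.

\begin{theorem}\label{thm:approx}
In this model, for every $\varepsilon\in(0,1)$, a randomized protocol implements a $(1-\varepsilon)$-optimal auction that is exactly BIC and ex-post individually rational. Each player writes
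\[O\big((kd/\varepsilon)^4\log(kd/\varepsilon)+\log\log(dHG)\big)\]
bits to determine the outcome, and $O(\log(dH))$ more to announce a payment.
\end{theorem}

With $k,d,\varepsilon$ fixed and $H,G$ polynomial in $n$, the outcome costs $O(\log\log n)$ bits and the payments cost $O(\log n)$.

\subsection{Very Brief Technical Overview}

The reduction in~\cite{WZ22} is from Disjointness and stores one bit in each type. We store $\log q$ bits in every second type. The FedEx bidder's highest type can imitate either a day-1 type or a day-2 type, and the optimal auction depends on which of the two gives her more utility. The first utility is a sum of products of value gaps and winning probabilities. So the optimal auction compares an inner product with a threshold.

It matters that this is a comparison. Testing whether an inner product of polynomially bounded integers \emph{equals} a threshold takes only $O(n\log\log n)$ bits, by hashing modulo a random prime (cf.~\cite{CLV19}). For the comparison, we show that short protocols have almost no Fourier mass in a certain band of frequencies, while the sign function has constant mass there.

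\subsection{Related Work}

\noindent\textbf{Locality.} To our knowledge, the $\Omega(n)$ bound of~\cite{WZ22} was the best known. We borrow two ideas from its proof: interleaving the bidders' virtual values, and reading the answer from a low type whose fate changes when flow is moved between the two days. The flows are those of Cai, Devanur and Weinberg~\cite{CDW16}, and moving flow between days is the boosting of~\cite{DW17}. As noted in~\cite{WZ22}, the Marginal Revenue Mechanism of~\cite{AFHH13} is local and approximately optimal in restricted settings.

\medskip\noindent\textbf{Communication Complexity of Inner Products.} Ghadiri et al.~\cite{GLP24} prove a lower bound for accurately approximating real inner products, using the spherical Radon transform. Hatami, Hosseini and Lovett~\cite{HHL20} use Fourier analysis to bound the discrepancy of the sign of a low-dimensional inner product. We need a many-player statement with uneven weights, so we give a direct proof. It is an instance of the generalized discrepancy method (see~\cite{She11}). Passing from two players to many is in the spirit of symmetrization~\cite{PVZ12}.

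\medskip\noindent\textbf{Auctions from Iterative Methods.} Bhalgat, Gollapudi and Munagala~\cite{BGM13} update dual weights over many rounds and then execute a random round. Their auction is $\varepsilon$-BIC, has an additive revenue guarantee, and needs a number of rounds that grows with the type space. Theorem~\ref{thm:approx} also executes a random round. Its weights are queue lengths, as in MaxWeight scheduling~\cite{TE92}, and its revenue analysis is Neely's drift-plus-penalty argument~\cite{Nee10}. Hiding a report among samples goes back at least to~\cite{HKM11}. What we add is a way to keep every queue bounded and then empty it, which makes the auction exactly BIC.

\subsection{Summary and Roadmap}

Exact optimality requires the whole prior, and near-optimality requires almost none of it. Section~\ref{sec:prelim} has preliminaries and Section~\ref{sec:overview} outlines the lower bound. Section~\ref{sec:reduction} gives the instances, Section~\ref{sec:flow} finds their optimal auctions, and Section~\ref{sec:comm} proves the communication bound. Appendix~\ref{app:omitted} contains the routine proofs, and Appendix~\ref{app:approx} proves Theorem~\ref{thm:approx}.

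\section{Preliminaries}\label{sec:prelim}

\subsection{The FedEx Problem}

There is one item, which can be shipped to one bidder in one day or in two. A type $(v,1)$ has value $v$ for one-day shipping and value $0$ for two-day shipping. A type $(v,2)$ has value $v$ for both. A single-dimensional bidder has only day-1 types, which we name by their values. Utilities are quasi-linear.

Let $X_i(\vec t)$ be the probability that on reports $\vec t$ Bidder $i$ receives the item no later than her reported day. Let $\pi_i(t_i)$ be its expectation over the other bidders' types, and let $p_i(t_i)$ be her expected payment. An \emph{auction} always means a BIC, interim individually rational one, and $\OPT$ is the largest revenue of an auction. We impose the constraints only on the supports. Nothing is lost by this, since any other type can be assigned its favorite report or allowed to opt out.

\subsection{Flows and Virtual Values}

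We only need flows of~\cite{CDW16} that run along disjoint paths.

\begin{definition}[Chain]
A \emph{chain} is a list $t^1,\dots,t^s$ of one bidder's types whose values $v^1<\dots<v^s$ increase and whose days do not decrease. Write $f^\ell,\pi^\ell,p^\ell$ for the probability, interim allocation and interim payment of $t^\ell$. The \emph{virtual values} are $\Phi(t^s)=v^s$ and, for $\ell<s$,
\[\Phi(t^\ell)=v^\ell-(v^{\ell+1}-v^\ell)\frac{f^{\ell+1}+\dots+f^s}{f^\ell}.\]
The \emph{chain payments} are $p^\ell=v^\ell\pi^\ell-u^\ell$, where $u^\ell=\sum_{\ell'<\ell}(v^{\ell'+1}-v^{\ell'})\pi^{\ell'}$.
\end{definition}

The next lemma is standard. Its proof is in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] Every auction satisfies $\sum_\ell f^\ell p^\ell\le\sum_\ell f^\ell\Phi(t^\ell)\pi^\ell$ on every chain. Chain payments give equality.
\item[(b)] Suppose that $\pi^1\le\dots\le\pi^s$ and chain payments are charged. Then all $p^\ell\ge0$. For any $v$, the quantity $v\pi^\ell-p^\ell$ is maximized at the last $\ell$ with $v^\ell\le v$, or at $\ell=1$ if there is none.
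\end{enumerate}
\end{lemma}

\subsection{Communication and the Large Sieve}

The output of a protocol is determined by the blackboard. Logarithms are in base two, and $\ee(z)=\exp(2\pi\sqrt{-1}\,z)$. We use two published results.

\begin{theorem}[Large sieve~\cite{MV73}]\label{thm:sieve}
If $\xi_1,\dots,\xi_R$ are pairwise at distance at least $\delta$ modulo $1$, then the matrix with entries $\ee(\xi_xy)$, for $1\le x\le R$ and $0\le y<q$, has spectral norm at most $\sqrt{q+1/\delta}$.
\end{theorem}

\begin{theorem}[\cite{LS09}]\label{thm:LS}
The acceptance probabilities of a two-party protocol with $c$ qubits and shared entanglement can be written as $\langle u_x,v_y\rangle$, for vectors of norm at most $2^{O(c)}$.
\end{theorem}

\section{Proof Overview}\label{sec:overview}

\begin{enumerate}
\item[(i)] Section~\ref{sec:reduction} builds $D_i$ from a private vector $x_i$ and a public integer $j$. The main part of each $D_i$ is a uniform distribution, rounded down to a grid that encodes $x_i$. We also define a real number $Y(x)$ that is bilinear in the vectors of any two active players.
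\item[(ii)] Section~\ref{sec:flow} considers two flows. They differ only in the chain to which Bidder 1's highest type is attached. One is optimal if $Y(x)\le j-1$, and the other is optimal if $Y(x)\ge j$. A test type has positive virtual value in the first and negative virtual value in the second. So the outcome on one fixed profile tells us which case holds.
\item[(iii)] Section~\ref{sec:comm} gives one input distribution under which any two active players must together write $\Omega(n\log q)$ bits to separate the cases. We then sum over disjoint pairs of players.
\end{enumerate}

\section{Our Reduction and its Properties}\label{sec:reduction}

Throughout, $n$ and $q$ are at least a large constant. Set
\[m=\lfloor(n-3)/2\rfloor,\quad r=2m,\quad g=2q,\quad A=rg,\quad B=12kA,\quad \kappa=\frac AB=\frac1{12k},\quad \rho=(1-\kappa)^{k-2}.\]
Then $11/12\le\rho\le1$. Let $\sigma=1/B$ if $k=2$, and $\sigma=g/B^2$ if $k\ge3$. The common denominator is $b=1000\,r/\sigma$. It is a multiple of $1000B$, and
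\begin{equation}\label{eq:b}
b=48000\,r^2q\quad(k=2),\qquad b=288000\,k^2r^3q\quad(k\ge3).
\end{equation}

\medskip\noindent\textbf{The inputs.} If $k=2$, both players are \emph{active}. If $k\ge3$, players $2,\dots,k$ are active and $x_1=0$. Each active player holds $x_i\in\{0,\dots,q-1\}^m$. Everyone knows an integer $j$ in $J=[b/4,\,2b/5]$, and we put $\tau=j/b$. The grid of player $i$ is $0=\gamma_i(0)<\gamma_i(1)<\dots<\gamma_i(r)=A$, where
\[\gamma_i(2\nu)=2\nu g,\qquad\gamma_i(2\nu-1)=(2\nu-1)g+x_{i,\nu}.\]
Write $\Delta_i(\ell)=\gamma_i(\ell)-\gamma_i(\ell-1)$ for $1\le\ell\le r$.

\begin{definition}[Bidder 1's distribution]
Each type has probability equal to its weight divided by $4A$.
\begin{itemize}
\item The test type $t^*=(2A,1)$ has weight $A+1$.
\item For $1\le\ell\le r$, the ladder type $t_1^\ell=(4A+\gamma_1(\ell-1),1)$ has weight $\Delta_1(\ell)$.
\item The type $\lo=(2A,2)$ has weight $2A-3$, and the type $\hi=(5A,2)$ has weight $2$.
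\end{itemize}
\end{definition}

\begin{definition}[The other distributions]
For $i\ge2$ and $1\le\ell\le r$, Bidder $i$ has the ladder type $t_i^\ell$ of value $4A-g+\gamma_i(\ell-1)$ with probability $\Delta_i(\ell)/B$. These probabilities sum to $\kappa$.
\begin{itemize}
\item If $i\ge3$, the remaining probability is on the value $0$.
\item Bidder 2 has the values $0$, $5A/2$ and $3A$ with probabilities $1/b$, $\tau-1/b$ and $1-\kappa-\tau$.
\end{itemize}
\end{definition}

Every support has size at most $r+3\le n$. All values are integers, at most $5A\le10nq$, and all probabilities are multiples of $1/b$. By~\eqref{eq:b}, these are legal inputs for the parameters of Theorem~\ref{thm:main}. The players' valuations are always the \emph{test profile} $(t^*,0,\dots,0)$.

\medskip\noindent\textbf{The hidden quantity.} Define
\[Z=\sum_{\ell=1}^r\Delta_1(\ell)\prod_{i=2}^k\Big(1-\frac{A-\gamma_i(\ell)}B\Big),\qquad\omega=\frac{3A\rho}b,\qquad Y(x)=\frac Z\omega,\qquad h=\frac{500}\rho.\]
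Note that $500\le h\le550$ and that $Y$ does not depend on $j$. The following lemma, proved in Appendix~\ref{app:omitted}, is all that Section~\ref{sec:comm} uses about $Y$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item[(a)] $Y(x)$ lies in $J$, at distance at least $b/30$ from both endpoints.
\item[(b)] Let $i\ne i'$ be active, and fix all other players' vectors. Then there are functions $F,F'$ and constants $c_\nu\in[\frac h{6q},\frac h{3q}]$ such that
\[Y=F(x_i)+F'(x_{i'})+\sum_{\nu=1}^mc_\nu\,x_{i,\nu}\,x_{i',\nu}.\]
\end{enumerate}
\end{lemma}

\section{Constructing Two Flows}\label{sec:flow}

\subsection{The Flows and their Virtual Values}

For each bidder $i\ge2$, the value $0$ is a chain by itself and the positive values form a second chain. For Bidder 1 we use one of two partitions, indexed by the weight $\alpha$ that is moved from day 2 to day 1:
\[\alpha=0:\quad(t^*,t_1^1,\dots,t_1^r),\ (\lo,\hi);\qquad\qquad\alpha=2:\quad(t^*,t_1^1,\dots,t_1^r,\hi),\ (\lo).\]

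\begin{proposition}\label{prop:order}
For both choices of $\alpha$ we have $\Phi_1(t^*)=2A(1-\alpha)/(A+1)$ and
\[0=\Phi_i(0)<|\Phi_1(t^*)|<\Phi_2(5A/2)<\Phi_1(\lo)<\Phi_2(3A)<\Phi_i(t_i^1)\]
for all $i\ge2$. Also $\Phi_i(t_i^\ell)<\Phi_1(t_1^\ell)$ for $\ell\le r$, $\Phi_1(t_1^\ell)<\Phi_i(t_i^{\ell+1})$ for $\ell<r$, and $\Phi_1(t_1^r)<\Phi_1(\hi)$.
\end{proposition}

The proof is a direct calculation, given in Appendix~\ref{app:omitted}. For $\alpha=0$, every type of positive value has positive virtual value. So by Lemma~\ref{lem:chain}(a), if any one bidder were alone, it would be optimal to post her lowest positive value as a price.

\subsection{The Optimal Auctions}

\begin{definition}
The mechanism $M_\alpha$ ships the item to the bidder with the largest positive virtual value, on her reported day, breaking ties by index. It keeps the item if no virtual value is positive. It charges chain payments.
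\end{definition}

By Proposition~\ref{prop:order}, Bidder 1's interim allocations in $M_\alpha$ are
\begin{equation}\label{eq:pi}
\pi_1(t^*)=\begin{cases}\rho/b&\alpha=0\\0&\alpha=2,\end{cases}\qquad
\pi_1(t_1^\ell)=\prod_{i=2}^k\Big(1-\frac{A-\gamma_i(\ell)}B\Big),\qquad\pi_1(\lo)=\tau\rho,\qquad\pi_1(\hi)=1.
\end{equation}

\begin{lemma}\label{lem:BIC}
If $Y\le j-1$, then $M_0$ is BIC and individually rational. If $Y\ge j$, then $M_2$ is.
\end{lemma}
\begin{proof}
Interim allocations are non-decreasing along every chain, so Lemma~\ref{lem:chain}(b) applies. Truthful utilities are the numbers $u^\ell\ge0$, and all payments are non-negative. Bidders $i\ge2$ therefore have no profitable misreport.

A day-1 type of Bidder 1 gains nothing from another day-1 report, by Lemma~\ref{lem:chain}(b). From a day-2 report she gets no value. Both of Bidder 1's chains begin with a type of value $2A$ and utility $0$. So by Lemma~\ref{lem:chain}(b), no report gives $\lo$ positive utility.

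It remains to consider $\hi$. Her best day-1 report is $t_1^r$. By~\eqref{eq:pi}, this report and the report $\lo$ give her, respectively,
\[U_1=2A\,\pi_1(t^*)+Z\qquad\text{and}\qquad U_2=3A\,\pi_1(\lo)=j\omega.\]
Her truthful utility is $U_2$ in $M_0$ and $U_1$ in $M_2$. If $\alpha=0$ and $Y\le j-1$, then $U_1=(\tfrac23+Y)\omega<U_2$. If $\alpha=2$ and $Y\ge j$, then $U_1=Y\omega\ge U_2$.
\end{proof}

Say that an outcome on the test profile \emph{declares $Y\le j-1$} if it is one-day shipping to Bidder 1. Any other outcome \emph{declares $Y\ge j$}.

\begin{theorem}\label{thm:decode}
Suppose that $Y\le j-1$ or $Y\ge j$. An auction with revenue at least $(1-\varepsilon)\OPT$ makes the wrong declaration on the test profile with probability at most $11\varepsilon Ab$. In particular, an optimal auction never does.
\end{theorem}
\begin{proof}
Choose $\alpha$ as in Lemma~\ref{lem:BIC}. By Lemma~\ref{lem:chain}(a), every auction has revenue at most
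\[\E\sum_i\Phi_i(t_i)X_i(\vec t)\le\E\max\{0,\Phi_1(t_1),\dots,\Phi_k(t_k)\}.\]
The auction $M_\alpha$ attains the right-hand side, which therefore equals $\OPT$. The displayed inequality holds profile by profile. On the test profile all virtual values except $\Phi_1(t^*)$ are zero, and $\Phi_1(t^*)$ is positive exactly when $\alpha=0$. So the slack there is $|\Phi_1(t^*)|\,\zeta$, where $\zeta$ is the probability of a wrong declaration. The test profile has probability $\frac{A+1}{4A}\cdot\frac\rho b$. Hence
\[5A\varepsilon\ge\varepsilon\,\OPT\ge\frac{A+1}{4A}\cdot\frac\rho b\cdot\frac{2A}{A+1}\,\zeta=\frac{\rho\zeta}{2b}.\]
Now use $\rho\ge11/12$.
\end{proof}

\section{Comparing $Y$ with a Threshold}\label{sec:comm}

In this section $\pi$ is the usual constant. Let $K(s)=\big(\frac{\sin\pi s}{\pi s}\big)^2$ be the Fej\'er probability density, and let $\psi(s)=\sin(4\pi s)K(s)$. Let $\Lambda(\theta)=1-|\theta-2|$, which is a probability density on $[1,3]$. The next lemma is proved in Appendix~\ref{app:omitted}.

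\begin{lemma}\label{lem:kernel}
We have $\psi(s)=\operatorname{Im}\int_1^3\Lambda(\theta)\ee(\theta s)\,d\theta$ and $\int\operatorname{sign}(s)\psi(s)\,ds\ge\frac1{2\pi}$.
\end{lemma}

\begin{definition}[Hard distribution]
Draw the active players' vectors uniformly and independently. Independently draw $s$ with density $K$, and put $z=Y(x)-hs$. Set $j=\lceil z\rceil$ if $z\in J$, and $j=b/4$ otherwise.
\end{definition}

\begin{proposition}\label{prop:pair}
Let $c=\lfloor\frac m2\log\frac q7-\log(20b)\rfloor$, and assume $c>0$. Suppose that a protocol makes the correct declaration with probability at least $0.99$ whenever $Y\le j-1$ or $Y\ge j$. Then under the hard distribution, any two active players together write at least $c/50$ bits in expectation.
\end{proposition}
\begin{proof}
Fix active players $i\ne i'$, and let $\eta$ be the probability that together they write more than $c$ bits. It suffices to show that $\eta>1/50$, so suppose otherwise. Let $a=0$ if they write more than $c$ bits or if $z\notin J$. In all other cases let $a=+1$ if the protocol declares $Y\ge j$, and $a=-1$ if it does not. Then $a$ is a function of $x$, $z$ and the protocol's coins. We bound $I=\E[a\sin(4\pi s)]$ from both sides.

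\medskip\noindent\emph{Lower bound.} Suppose $z\in J$. If $s\ge1/h$, then $Y\ge z+1\ge j$. If $s\le-1/h$, then $Y\le z-1\le j-1$. Since $K\le1$, we have $\Pr[|s|<1/h]\le0.004$. By Lemma~\ref{lem:Y}(a) and $K(s)\le(\pi s)^{-2}$,
\[\Pr[z\notin J]\le\Pr\Big[|s|>\frac b{30h}\Big]\le\frac{60h}{\pi^2b}\le0.005,\]
as $b\ge10^6$. So $a=\operatorname{sign}(s)$ except with probability $0.004+0.005+0.01+\eta$. Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:lower}
I\ge\frac1{2\pi}-2(0.019+\eta)>\frac1{20}.
\end{equation}

\noindent\emph{Upper bound.} Change variables from $s$ to $z$ and apply Lemma~\ref{lem:kernel}:
\begin{equation}\label{eq:upper}
I=\frac1h\int_J\E\Big[a(x,z)\,\psi\Big(\frac{Y(x)-z}h\Big)\Big]dz\;\le\;b\cdot\sup_{z\in J,\ \theta\in[1,3]}\Big|\E\big[a(x,z)\,\ee(\theta Y(x)/h)\big]\Big|.
\end{equation}
In these expectations $z$ is a constant and $x$ is uniform.

Fix $z$, $\theta$, the coins, and the vectors of all players other than $i$ and $i'$. Those players' messages are now determined by what is already on the blackboard, so we have a deterministic two-party protocol. It has at most $2^c$ leaves of depth at most $c$. Therefore $a$ is a sum of at most $2^c$ indicators of rectangles, each with a sign.

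By Lemma~\ref{lem:Y}(b), the matrix with entries $\ee(\theta Y/h)$, indexed by $(x_i,x_{i'})$, is obtained from a tensor product $W_1\otimes\dots\otimes W_m$ by multiplying rows and columns by numbers of modulus one. Here
\[W_\nu=\big(\ee(\beta_\nu yy')\big)_{0\le y,y'<q},\qquad\beta_\nu=\frac{\theta c_\nu}h\in\Big[\frac1{6q},\frac1q\Big].\]
Since $q\beta_\nu\le1$, the points $\beta_\nu y$ are pairwise at distance at least $\beta_\nu$ modulo $1$. Theorem~\ref{thm:sieve} gives $\|W_\nu\|\le\sqrt{7q}$. An indicator vector has norm at most $q^{m/2}$. So each rectangle contributes at most
\[q^{-2m}\cdot q^m\cdot(7q)^{m/2}=(7/q)^{m/2}\]
to the expectation. Averaging over the coins and the other vectors, \eqref{eq:upper} gives $I\le b\,2^c(7/q)^{m/2}\le1/20$. This contradicts~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:robust}]
Player $i$ can build $D_i$ from $x_i$ and $j$ alone. Run the given protocol on the test profile. If it solves Select-Outcome Problem, then by Theorem~\ref{thm:decode} its declaration is correct with probability at least $2/3$ whenever $Y\le j-1$ or $Y\ge j$. The same holds if it implements a $(1-\varepsilon)$-optimal auction with $\varepsilon\le1/(33Ab)$. By~\eqref{eq:b} and $A\le2nq$, this covers the ranges of $\varepsilon$ in Theorem~\ref{thm:robust}. A majority vote over a constant number of runs reduces the error to $0.01$, and multiplies each player's expected cost by a constant.

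By~\eqref{eq:b}, $\log(20b)\le2\log k+3\log n+\log q+23$. Since $k\le q^{n/C}$ and $C$ is large, it follows that $c=\Omega(n\log q)$. By Proposition~\ref{prop:pair}, at most one active player writes fewer than $c/100$ bits in expectation. Also, the active players contain at least $k/4$ disjoint pairs. So the total is $\Omega(kn\log q)$.

Now let $k=2$, and take a quantum protocol with $c'$ qubits and error $0.01$. For $z\in J$, let $a$ be the expectation of its $\pm1$ declaration, and let $a=0$ otherwise. Then \eqref{eq:lower} holds with $\eta=0$, and \eqref{eq:upper} holds as before. By Theorem~\ref{thm:LS}, for each $z$ we can write $a=\langle u_{x_1},v_{x_2}\rangle$ with vectors of norm $2^{O(c')}$. For any matrix $W$,
\[\Big|\sum_{x_1,x_2}\langle u_{x_1},v_{x_2}\rangle W_{x_1x_2}\Big|\le\|W\|\Big(\sum_{x_1}\|u_{x_1}\|^2\Big)^{1/2}\Big(\sum_{x_2}\|v_{x_2}\|^2\Big)^{1/2}.\]
So $1/20<b\,2^{O(c')}(7/q)^{m/2}$, which gives $c'=\Omega(n\log q)$.

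The last sentence of Theorem~\ref{thm:robust} follows by taking $q$ constant and $n=\Theta(\varepsilon^{-1/3})$.
\end{proof}

\section{Conclusion}

With one two-day FedEx bidder present, the best way to run the optimal auction on a single profile is, up to a constant factor, to write down the prior. If the seller gives up an $\varepsilon$ fraction of her revenue, the dependence on the support size disappears. We leave two questions open.
\begin{itemize}
\item What is the exponent of $1/\varepsilon$? For one FedEx bidder and one single-dimensional bidder, Theorems~\ref{thm:robust} and~\ref{thm:approx} place it between $1/3$ and $4$.
\item Weinberg and Zhou also prove an $\Omega(n)$ bound for a bidder with a public budget. We have not treated that setting. Is its complexity $\Theta(n\log n)$ as well?
\end{itemize}

\appendix
\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
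(a) Shipping that is early enough for $t^\ell$ is early enough for $t^{\ell+1}$. By BIC, the utility of $t^{\ell+1}$ therefore exceeds that of $t^\ell$ by at least $(v^{\ell+1}-v^\ell)\pi^\ell$. The utility of $t^1$ is non-negative, so $t^\ell$ has utility at least $u^\ell$. Hence $\sum_\ell f^\ell p^\ell\le\sum_\ell f^\ell(v^\ell\pi^\ell-u^\ell)$, with equality for chain payments. Collecting the coefficient of each $\pi^\ell$ gives $f^\ell\Phi(t^\ell)$.

(b) Chain payments satisfy $(v\pi^{\ell+1}-p^{\ell+1})-(v\pi^\ell-p^\ell)=(v-v^{\ell+1})(\pi^{\ell+1}-\pi^\ell)$. This identifies the maximizer. Taking $v=0$ gives $p^\ell\ge p^1=v^1\pi^1\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
(a) Each product in $Z$ lies between $(1-\kappa)\rho\ge\frac{23}{24}\rho$ and $1\le\frac{12}{11}\rho$, and $\sum_\ell\Delta_1(\ell)=A$. So $Y/b=Z/(3A\rho)$ lies in $[\frac{23}{72},\frac4{11}]$. Both ends are more than $\frac1{30}$ inside $[\frac14,\frac25]$.

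(b) The term $\ell=2\nu$ of $Z$ is $g-x_{1,\nu}$ times a constant. The term $\ell=2\nu-1$ is
\[(g+x_{1,\nu})\prod_{i=2}^k\Big(1-\frac{A-(2\nu-1)g}B+\frac{x_{i,\nu}}B\Big).\]
If $k=2$, the coefficient of $x_{1,\nu}x_{2,\nu}$ is $1/B=\sigma$. If $k\ge3$, then $x_1=0$, and the coefficient of $x_{i,\nu}x_{i',\nu}$ is $g/B^2=\sigma$ times a product of $k-3$ factors in $[1-\kappa,1]$. In both cases it lies in $[\sigma/2,\sigma]$. No other term involves both players. Finally, $\sigma/\omega=\sigma b/(3A\rho)=1000r/(6rq\rho)=h/(3q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
The weight above $t_1^\ell$ in its chain is $A-\gamma_1(\ell)+\alpha$. Its own weight $\Delta_1(\ell)$ equals the gap to the next value, if there is one. For $i\ge2$ the same holds without $\alpha$, with weight $B$ times probability. Therefore
\[\Phi_1(t_1^\ell)=3A+\gamma_1(\ell-1)+\gamma_1(\ell)-\alpha,\qquad\Phi_i(t_i^\ell)=3A-g+\gamma_i(\ell-1)+\gamma_i(\ell).\]
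When a ladder type ends its chain, these formulas return its value, as they should. Exactly one of $\ell-1$ and $\ell$ is odd, so
\[\Phi_i(t_i^\ell)\in3A+(2\ell-2)g+[0,q-1],\qquad\Phi_1(t_1^\ell)\in3A+(2\ell-1)g+[-2,q-1].\]
Since $g=2q$, these intervals alternate as claimed. All of them lie in $[3A,5A)$, and $\Phi_1(\hi)=5A$.

For the remaining types we use $\frac14\le\tau\le\frac25$, $\kappa\le\frac1{24}$ and $A,b>16$:
\begin{align*}
\Phi_1(t^*)&=2A-2A\,\frac{A+\alpha}{A+1}=\frac{2A(1-\alpha)}{A+1}\in(-2,2),\\
\Phi_2(5A/2)&=\frac{5A}2-\frac A2\cdot\frac{1-\tau}{\tau-1/b}\in\Big[\frac A2,\frac{7A}4\Big],\\
\Phi_1(\lo)&=2A-3A\,\frac{2-\alpha}{2A-3}\in[2A-4,\,2A],\\
\Phi_2(3A)&=3A-(A-g)\frac\kappa{1-\kappa-\tau}\in\Big(\frac{11A}4,3A\Big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The Fourier transform of the unit triangle is $K$, so $\int_1^3\Lambda(\theta)\ee(\theta s)\,d\theta=\ee(2s)K(s)$. Taking imaginary parts gives the first claim. For $\lambda>0$, Fubini's theorem gives
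\[\int\operatorname{sign}(s)\psi(s)\exp(-\lambda|s|)\,ds=\int_1^3\Lambda(\theta)\frac{4\pi\theta}{\lambda^2+4\pi^2\theta^2}\,d\theta.\]
As $\lambda\to0$, dominated convergence yields $\int\operatorname{sign}(s)\psi(s)\,ds=\frac1\pi\int_1^3\Lambda(\theta)\theta^{-1}d\theta$. This is at least $\frac1{2\pi}$ by Jensen's inequality, since $\Lambda$ has mean $2$.
\end{proof}

\section{Approximately-Optimal Auctions are Local}\label{app:approx}

\subsection{Setup}

A type is a vector $t\in\{0,\dots,H\}^d$, and its value for a bundle $x_i\in\{0,1\}^d$ is $\langle t,x_i\rangle$. The feasible allocations form a public downward-closed set $\mathcal F\subseteq(\{0,1\}^d)^k$. Let $\mathcal F_i$ be the set of bundles that Bidder $i$ can receive when the others receive nothing. (The setting of Theorem~\ref{thm:main} has $d=2$ and types $(v,0)$ and $(v,v)$, and at most one good is handed out in total.)

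Let $\mathcal K_i$ be the set of single-bidder auctions $(\pi_i,p_i)$ on the support of $D_i$ with $\pi_i(t)\in\operatorname{conv}\mathcal F_i$ and $p_i(t)\ge0$. This set is a polytope that contains $0$, and player $i$ knows it.

Fix an optimal $k$-bidder auction, with interim rules $(\pi_i^*,p_i^*)$. Its interim payments are non-negative. Indeed, if the least payment of Bidder $i$ were $-\delta<0$, then all her types would have utility at least $\delta$, and we could raise all her payments by $\delta$. So $(\pi_i^*,p_i^*)\in\mathcal K_i$.

Let $\Rev_i\le\OPT$ be the largest revenue in $\mathcal K_i$. It is either $0$ or in $[1/G,dH]$. Each player writes $\lceil\log\Rev_i\rceil$, or says that $\Rev_i=0$, using $O(\log\log(dHG))$ bits. If all $\Rev_i$ are zero, then $\OPT=0$ and we are done. Otherwise the players now know a number $R$ with
\[\max_i\Rev_i\le R\le2\,\OPT.\]
Set $N=\lceil3/\varepsilon\rceil$, $V=kdN$, $M=3k^3d^2N^3$, $T=kdMN$ and $T'=T+kdM$.

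\subsection{A Queueing Process and the Auction}

For every type $t$ in her support, player $i$ privately keeps one queue of tokens for each good. Let $Q_i(t)\in\mathbb Z_{\ge0}^d$ be the vector of queue lengths, initially $0$. To \emph{serve} a bundle to $t$ is to remove the oldest token for each good in the bundle.

A type is \emph{frozen} in a round if one of its queues has length $M$ at the start of that round. Its \emph{weight} $w_i(t)$ is $0$ if it is frozen, and $Q_i(t)$ otherwise. For a profile $w$ of weights, let
\[\mu(w)=\max_{x\in\mathcal F}\sum_i\langle w_i,x_i\rangle.\]
Fix a public maximizer $x(w)$ that is zero in every coordinate of weight zero. One exists because $\mathcal F$ is downward-closed.

\begin{definition}[The process]
Each of the first $T$ rounds has three steps.
\begin{enumerate}
\item Player $i$ chooses, by a fixed rule, a point $(\pi_i,p_i)\in\mathcal K_i$ that maximizes
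\[\E_{t\sim D_i}\big[\tfrac VR\,p_i(t)-\langle w_i(t),\pi_i(t)\rangle\big].\]
\item She draws a fresh sample $t_i\sim D_i$, and writes $w_i(t_i)$ and whether $t_i$ is frozen. She is \emph{blocked} if some other player's sample is frozen.
\item If she is not blocked, she does the following for \emph{every} type $t$ in her support.
\begin{itemize}
\item She draws a bundle from $\mathcal F_i$ with mean $\pi_i(t)$, and adds one token for each good in it. A token for good $\ell$ carries the price $\langle t,e_\ell\rangle\,p_i(t)/\langle t,\pi_i(t)\rangle$, where $e_\ell$ is the $\ell$th unit vector and $0/0=0$.
\item If $t$ is frozen, she serves it the bundle just drawn. Otherwise she serves it $x_i\big(w_i(t),w_{-i}(t_{-i})\big)$.
\end{itemize}
\end{enumerate}
The last $kdM$ rounds are \emph{clearing rounds}. Each pair $(i,\ell)$ gets $M$ of them. In each of these, good $\ell$ is served to every type of Bidder $i$ that has a token for it, and nothing else is served.
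\end{definition}

A frozen type's queue lengths do not change in the first $T$ rounds, and any other queue grows by at most one per round. So no queue ever exceeds $M$, and in every run all queues are empty after round $T'$.

\begin{definition}[The auction]
Player 1 draws $s^*$ uniformly from $\{1,\dots,T'\}$ and writes it. The players run the process through round $s^*$. In that round they use the bidders' reports in place of samples. Each bidder receives the bundle served to her reported type in round $s^*$, and pays the total price of the tokens removed.
\end{definition}

The allocation is feasible. If no report is frozen, it is $x(w)$. If exactly one is frozen, only that bidder is served, and her bundle is in $\mathcal F_i$. If two or more are frozen, everyone is blocked. In a clearing round one bidder gets at most one good, and that good came from a bundle in $\mathcal F_i$.

Since $p_i(t)\le\langle t,\pi_i(t)\rangle$, no token's price exceeds the type's value for its good. So the auction is ex-post individually rational. Values are integers, so unbiased rounding of a payment to an adjacent integer preserves this property. The payment can then be written in $O(\log(dH))$ bits.

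Apart from the payment and the bits that determine $R$, each player writes $O(Td\log M)$ bits, including her bidder's final bundle. This is $O((kd/\varepsilon)^4\log(kd/\varepsilon))$.

\subsection{Incentives and Revenue}

Consider a round $s\le T$ of the process, and condition on the state at its start. Let $\phi_i$ be the probability that player $i$'s sample is frozen. Put
\[\beta_i=\prod_{i'\ne i}(1-\phi_{i'}),\qquad\beta=\prod_i(1-\phi_i),\qquad\mathrm{rev}=\sum_i\beta_i\,\E_{t\sim D_i}[p_i(t)].\]
Thus $\beta_i$ is the probability that player $i$ is not blocked. A superscript $s$ indicates the round.

\begin{lemma}\label{lem:exact}
The auction is exactly BIC, and its revenue is $\frac1{T'}\sum_{s\le T}\E[\mathrm{rev}^s]$.
\end{lemma}
\begin{proof}
Fix a report $t$ of Bidder $i$. What is served to $t$ in a round depends on the earlier rounds, on player $i$'s coins, and on the other players' samples in that round. It does not depend on player $i$'s own sample in that round. The other bidders' truthful reports are distributed as fresh samples. So the interim allocation of $t$ is $1/T'$ times the expected total served to $t$ in a full run of the process, and likewise for the interim payment.

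In every run, each token that is added is eventually served. Given the state, the tokens added for $t$ in round $s$ have expected counts $\beta_i^s\pi_i^s(t)$ and expected total price $\beta_i^sp_i^s(t)$. Hence Bidder $i$'s interim rule is
\[\frac1{T'}\sum_{s\le T}\E\big[\beta_i^s\cdot(\pi_i^s,p_i^s)\big].\]
The scalars $\beta_i^s\in[0,1]$ do not depend on $t$, and $\mathcal K_i$ is convex and contains $0$. So this rule lies in $\mathcal K_i$, which is the BIC condition. The formula for the revenue follows by taking expectations of the payments.
\end{proof}

Let $\Psi=\frac12\sum_i\E_{t\sim D_i}\|Q_i(t)\|_2^2$, and let $\Psi^s$ be its value at the start of round $s$.

\begin{lemma}\label{lem:drift}
For $s\le T$, given the state at the start of round $s$,
\[\E[\Psi^{s+1}-\Psi^s]\le\frac VR\big(\mathrm{rev}^s-\beta^s\,\OPT\big)+\frac{kd}2.\]
\end{lemma}
\begin{proof}
Each queue length changes by at most one. Frozen types have weight zero and their queue lengths do not change. Expanding the squares gives
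\[\E[\Psi^{s+1}-\Psi^s]\le\mathrm{In}-\mathrm{Out}+\frac{kd}2,\]
where
\[\mathrm{In}=\sum_i\beta_i\,\E_t\langle w_i(t),\pi_i(t)\rangle,\qquad\mathrm{Out}=\E_{\vec t}\big[\mu(w(\vec t))\cdot\mathbf 1\{\text{no $t_i$ is frozen}\}\big].\]
The expression for $\mathrm{Out}$ holds because averaging player $i$'s service over $t\sim D_i$ is the same as evaluating it at her own independent sample.

Let $S=\sum_i\E_t\langle w_i(t),\pi_i^*(t)\rangle$. We claim that $\mathrm{Out}\ge\beta S$. This is trivial if $\beta=0$. Otherwise, replace each frozen sample by an independent sample conditioned not to be frozen. This only raises weights, and $\mu$ is monotone. So the expectation of $\mu$ given that no sample is frozen is at least $\E[\mu]$. Moreover $\E[\mu]\ge S$, since on each profile the optimal auction chooses an allocation in $\mathcal F$. This proves the claim.

Next, $(1-\phi_i)(\pi_i^*,p_i^*)$ lies in $\mathcal K_i$. By player $i$'s choice in Step 1,
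\[\E_t\big[\tfrac VRp_i(t)-\langle w_i(t),\pi_i(t)\rangle\big]\ge(1-\phi_i)\,\E_t\big[\tfrac VRp_i^*(t)-\langle w_i(t),\pi_i^*(t)\rangle\big].\]
Multiply by $\beta_i$, use $\beta_i(1-\phi_i)=\beta$, and sum over $i$:
\[\tfrac VR\,\mathrm{rev}-\mathrm{In}\ge\tfrac VR\,\beta\,\OPT-\beta S\ge\tfrac VR\,\beta\,\OPT-\mathrm{Out}.\]
Rearranging gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Only the revenue guarantee remains. We always have $\mathrm{rev}^s\le kR$, and $d\le V$. So Lemma~\ref{lem:drift} gives $\E[\Psi^s]\le\frac32TVk$ for all $s\le T$. A frozen type has $\|Q_i(t)\|_2\ge M$, and therefore
\[\E[1-\beta^s]\le\E\sum_i\phi_i^s\le\frac{2\,\E[\Psi^s]}{M^2}\le\frac{3TVk}{M^2}=\frac1N.\]
Now sum Lemma~\ref{lem:drift} over $s\le T$, using $\Psi^1=0$ and $\Psi^{T+1}\ge0$:
\[\frac1T\sum_{s\le T}\E[\mathrm{rev}^s]\ge\Big(1-\frac1N\Big)\OPT-\frac{kdR}{2V}\ge\Big(1-\frac2N\Big)\OPT.\]
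Since $T/T'=N/(N+1)$, Lemma~\ref{lem:exact} shows that the revenue is at least $\frac{N-2}{N+1}\,\OPT\ge(1-\varepsilon)\,\OPT$.
\end{proof}

\end{document}
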